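# A short proof that generalized Baumslag–Solitar groups have strongly aperiodic SFTs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aubrun, Bitar and Huriot-Tattegrain proved that every generalized Baumslag–Solitar group other than $\mathbb Z$ admits a strongly aperiodic subshift of finite type. Their proof combines a quasi-isometric classification, a quasi-isometry invariance theorem and three different constructions. We give a single elementary construction, with two local rules, that works directly on every such group. Each row of a configuration has a density, and the $p$-adic valuation of ratios of densities excludes all periods.

## 1. Introduction

Let $G$ be a group and $A$ a finite set. A *subshift of finite type* (SFT) is a set
$$X=\{z\in A^G : (z(gf))_{f\in F}\in \mathcal L \text{ for all } g\in G\},$$
where $F\subset G$ is finite and $\mathcal L\subset A^F$. An element $\gamma\in G$ is a *period* of $z$ if $z(\gamma g)=z(g)$ for all $g$. The periods of $z$ form a subgroup. The SFT is *strongly aperiodic* if it is nonempty and none of its points has a period other than $1$.

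A *generalized Baumslag–Solitar (GBS) group* is the fundamental group of a finite graph of groups whose vertex and edge groups are all infinite cyclic.

**Theorem 1** ([ABH, Corollary 6.11]). *Every GBS group not isomorphic to $\mathbb Z$ admits a strongly aperiodic SFT.*

### Previous work

The case of $\mathbb Z^2$ is due to Berger [Be], and Kari [Ka] gave an arithmetic construction. Aubrun and Kari [AK] adapted it to $BS(m,n)$ and obtained SFTs with no finite orbit. Esnay and Moutot [EM] obtained strong aperiodicity for $BS(1,n)$ and, using work of Jeandel [Je], for $BS(n,n)$.

The only proof of Theorem 1 that I know of is the one in [ABH]. It splits into three cases by Whyte's classification of GBS groups [Wh].

1. Groups that are virtually $F_d\times\mathbb Z$ are treated by folding a planar aperiodic SFT with an expansive direction [La, LMM].
2. The groups $BS(1,n)$ are treated by citing [EM, AS].
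3. The remaining groups are quasi-isometric to $BS(2,3)$. They are treated by a construction on $BS(2,3)$ and Cohen's quasi-isometry invariance theorem [Co].

### What is new

The contribution of this note is the proof in Sections 2–4. It has no cases, uses no quasi-isometries or normal forms, and assumes no existing aperiodic tile set. Its only input is the action of $G$ on its Bass–Serre tree.

Two ingredients are borrowed. Multiplying row densities by means of carries and Beatty sequences is Kari's idea [Ka], which we use in the averaged form of [AK]. Directing the tree towards an end is the "flow" of [ABH]; related height functions appear in [CGR]. The simplification comes from three observations.

- The only relations needed are $a^ms=sa^{n_s}$, where $a$ generates a vertex group and $s$ runs over generators of $G$. Every GBS group has such relations.
- Carries can be defined as partial sums. The rows then need not be aligned with one another, so no coordinates on the group are needed.
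- Suppose every multiplier has in its denominator a prime $p$ that divides no $n_s$. Then one valuation excludes both the periods that translate the tree and those that fix a vertex.

Section 5 extends the proof to graphs of virtually-$\mathbb Z$ groups. The SFT we construct is not claimed to be minimal. The separate result of [ABH] on minimal SFTs for unimodular groups is reproved in the appendix for completeness.

## 2. The subshift

Let $G\not\cong\mathbb Z$ be a GBS group. By Bass–Serre theory [Se, Chapter I, §5], $G$ is finitely generated and acts without inversions on a tree $T$. There are finitely many orbits of vertices and edges, and all their stabilizers are infinite cyclic.

The tree is locally finite, because nontrivial subgroups of $\mathbb Z$ have finite index. It is infinite, because otherwise $G$ would fix a vertex and be isomorphic to $\mathbb Z$.

Fix a vertex $o$ and a generator $a$ of its stabilizer. We call the cosets $g\langle a\rangle$ *rows*. An element that fixes a vertex permutes the finite sphere about that vertex containing $o$. Therefore
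$$\text{every element that fixes a vertex has a positive power in }\langle a\rangle. \tag{$*$}$$

Let $S$ be a finite symmetric generating set of $G$. Apply $(*)$ to the elements $s^{-1}as$ and take a common multiple of the exponents. This gives integers $m\ge1$ and $n_s\neq0$ with
$$a^m s=s\,a^{n_s}\qquad(s\in S). \tag{1}$$

**Choose an odd prime $p$ that divides no $n_s$.** Let $\nu$ be the $p$-adic valuation on $\mathbb Q^\times$, and put
$$\Lambda=\{2^j/p : j\in\mathbb Z\}\cap(\tfrac12,2).$$
This set is finite and its elements have valuation $-1$. In particular it is disjoint from $\Lambda^{-1}$. For example, for $BS(2,3)$ with its usual generators one can take $m=6$, $p=5$ and $\Lambda=\{4/5,\,8/5\}$.

A configuration has three layers.

- **Multipliers.** Each ordered pair $(u,v)$ of adjacent vertices has a label $\lambda(u,v)\in\Lambda\cup\Lambda^{-1}$, with $\lambda(v,u)=\lambda(u,v)^{-1}$.
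- **Digits.** Each $g\in G$ has a digit $x(g)\in\{1,2\}$.
- **Carries.** Each $g\in G$ has carries $c_s(g)\in C$ for $s\in S$. The finite set $C\subset\mathbb Q$ is specified below.

For arbitrary vertices $u,v$, let $\lambda(u,v)$ be the product of the labels along the path from $u$ to $v$. Since $T$ is a tree, $\lambda(u,w)=\lambda(u,v)\lambda(v,w)$. For $n\ne0$, write
$$M_n(g)=\frac1{|n|}\sum_{0\le i<|n|}x(ga^i)$$
for the mean of $|n|$ consecutive digits of a row. Let $X$ be the set of configurations that obey the following two rules.

> **(R1)** Every vertex $u$ has exactly one neighbour $\pi(u)$ with $\lambda(u,\pi(u))\in\Lambda$.
>
> **(R2)** For all $g\in G$ and $s\in S$,
> $$M_{n_s}(gs)-\lambda(go,gso)\,M_m(g)=c_s(ga^m)-c_s(g).$$

The path from $go$ to $gso$ is the $g$-translate of the path from $o$ to $so$. Hence the left side of (R2) has only finitely many possible values, all rational. Let $Q$ be a common denominator for them, and take $C=\frac1Q\mathbb Z\cap(-3,3)$.

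**$X$ is an SFT.** Let $e_1,\dots,e_k$ represent the orbits of ordered pairs of adjacent vertices. Record a configuration by writing at each $g\in G$ the symbol
$$\big(\lambda(ge_1),\dots,\lambda(ge_k),\ x(g),\ (c_s(g))_{s\in S}\big).$$
An array of such symbols defines a function $\lambda$ on adjacent pairs exactly when, for each $i\le k$, its $i$-th entry is invariant under right multiplication by the stabilizer of $e_i$. This is a local condition, because that stabilizer is finitely generated.

The remaining conditions are $\lambda(v,u)=\lambda(u,v)^{-1}$, (R1) and (R2). They are the $G$-translates of finitely many conditions, each involving finitely many symbols. So $X$ is an SFT. A period $\gamma$ satisfies $\lambda(\gamma u,\gamma v)=\lambda(u,v)$ and $x(\gamma g)=x(g)$.

**Rule (R2) along a row.** Fix $g$ and $s$, and put $n=n_s$ and $\mu=\lambda(go,gso)$. By (1), $ga^{mj}s=gsa^{nj}$. Since $a$ fixes $o$, rule (R2) at the points $ga^{mj}$ reads
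$$M_n(gs\,a^{nj})-\mu\,M_m(ga^{mj})=c_s(ga^{m(j+1)})-c_s(ga^{mj})\qquad(j\in\mathbb Z). \tag{2}$$
The multiplier $\mu$ does not depend on $j$. Consecutive values of $j$ use adjacent, disjoint blocks of digits in each of the two rows.

## 3. The subshift is nonempty

**Multipliers.** The tree $T$ is infinite and locally finite, so it contains a ray. Direct the edges of the ray forwards, and direct all other edges towards the ray. Every vertex then has exactly one outgoing edge. Since $T$ is a tree, there is an integer function $h$ on the vertices that increases by $1$ along each directed edge.

Let $\rho(v)$ be the unique number in $[1,2)$ of the form $2^jp^{-h(v)}$ with $j\in\mathbb Z$. Put $\lambda(u,v)=\rho(v)/\rho(u)$. This lies in $\Lambda$ along each directed edge and in $\Lambda^{-1}$ against it. So (R1) holds.

**Digits.** Choose an element $f$ in each row, and put
$$x(fa^i)=\lfloor (i+1)\rho(fo)\rfloor-\lfloor i\rho(fo)\rfloor\in\{1,2\}.$$
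By telescoping, the sum of any $L$ consecutive digits of a row $g\langle a\rangle$ differs from $L\rho(go)$ by less than $1$.

**Carries.** Fix $s\in S$. Choose an element $g$ in each left coset of $\langle a^m\rangle$ and set $c_s(g)=0$. Define $c_s$ on the rest of that coset by (2). Then (R2) holds, and $c_s$ takes values in $\frac1Q\mathbb Z$.

Each carry is, up to sign, the sum of the left side of (2) over some number $J$ of consecutive values of $j$. This sum differs from
$$J\rho(gso)-\mu J\rho(go)=0$$
by less than $1/|n|+\mu/m$. Since $\mu=\rho(gso)/\rho(go)<2$, we get $|c_s|<3$. So the carries lie in $C$, and $X\neq\varnothing$.

## 4. The subshift has no periods

Fix any configuration in $X$. Define the *density* at $g\in G$ and the *height* of a vertex $v$ by
$$D(g)=\limsup_{L\to\infty}\frac1{2L}\sum_{-L\le i<L}x(ga^i)\in[1,2],\qquad h(v)=-\nu\big(\lambda(o,v)\big).$$
We have $h(o)=0$ and $h(\pi v)=h(v)+1$. Every edge of $T$ joins some vertex $v$ to $\pi v$.

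**Step 1. For all $g\in G$,**
$$D(g)=\lambda(o,go)\,D(1). \tag{3}$$

The digits are bounded, so moving the endpoints $\pm L$ by bounded amounts does not change the upper limit that defines $D$. Hence, for every $n\neq0$,
$$D(g)=\limsup_{J\to\infty}\frac1{2J}\sum_{-J\le j<J}M_n(ga^{nj}).$$
Average (2) over $-J\le j<J$. The right side telescopes and tends to $0$. Since $\mu>0$, we obtain $D(gs)=\lambda(go,gso)D(g)$. Induction on word length gives (3).

**Step 2. Every period fixes a vertex.**

Let $\gamma$ be a period. Then $D(\gamma)=D(1)\ne0$. So (3) gives $\lambda(o,\gamma o)=1$, and hence $h(\gamma o)=0$.

The relation "$\pi^iu=\pi^jv$ for some $i,j\ge0$" is an equivalence relation on vertices. It holds for adjacent vertices, so it holds for all pairs. Thus $\pi^i(o)=\pi^j(\gamma o)$ for some $i,j$, and comparing heights gives $i=j$. Since $\gamma$ preserves $\lambda$, it commutes with $\pi$. Therefore
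$$\gamma\,\pi^i(o)=\pi^i(\gamma o)=\pi^i(o).$$

**Step 3. No element $a^N$ with $N\neq0$ is a period.**

Suppose that $a^N$ is a period. Take any $g=s_1\cdots s_\ell$ with $s_i\in S$, and put $P=Nn_{s_1}\cdots n_{s_\ell}$. Repeated use of (1) gives $a^{Nm^\ell}g=ga^P$. Hence
$$x(ga^{P+i})=x(a^{Nm^\ell}ga^i)=x(ga^i)\qquad(i\in\mathbb Z).$$
So the row of $g$ is $P$-periodic, and $P\,D(g)$ is a nonzero integer. In particular $D(g)$ is rational. By the choice of $p$,
$$\nu(D(g))\ge-\nu(P)=-\nu(N).$$
Now (3) gives
$$h(go)=\nu(D(1))-\nu(D(g))\le\nu(D(1))+\nu(N)\qquad\text{for all }g\in G.$$
There are finitely many orbits of vertices, so every vertex is within a bounded distance of the orbit $Go$. Also $h$ changes by $1$ along each edge. Hence $h$ is bounded above on $T$. This contradicts $h(\pi^ko)=k$ for all $k\ge0$.

**Conclusion.** By Step 2 and $(*)$, a period $\gamma$ has a positive power in $\langle a\rangle$. By Step 3, that power is trivial. So $\gamma$ is an element of finite order in a vertex stabilizer. Vertex stabilizers are infinite cyclic, so $\gamma=1$. This proves Theorem 1. ∎

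## 5. Vertex groups with torsion

In [ABH, §6.5] the following corollary is deduced from a further quasi-isometry theorem. Here it needs only one more layer, a variant of the locked shift of [CP].

**Corollary 2.** *Let $G$ be the fundamental group of a finite graph of groups whose vertex and edge groups are virtually $\mathbb Z$. If $G$ is not virtually $\mathbb Z$, then $G$ admits a strongly aperiodic SFT.*

*Proof.* The Bass–Serre tree is again infinite and locally finite, and its stabilizers are finitely generated. Let $a$ generate a finite-index subgroup of the stabilizer of $o$. Then $(*)$ holds, and Sections 2–4 apply unchanged up to the final deduction that $\gamma=1$. They give a nonempty SFT in which every period has finite order and fixes a vertex.

For each $v$ in a finite set of representatives of the vertex orbits, choose an infinite cyclic normal subgroup $N_v$ of finite index in the stabilizer $G_v$. Add an independent layer $y_v:G\to G_v/N_v$, subject to
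$$y_v(gk)=y_v(g)\cdot kN_v\qquad(g\in G,\ k\in G_v).$$
It suffices to impose this for generators $k$ of $G_v$, so the rule is local. It can be satisfied on each coset $gG_v$ separately.

A period of the enlarged configuration has the form $\gamma=gkg^{-1}$, where $k$ has finite order and lies in one of these groups $G_v$. Then $y_v(gk)=y_v(\gamma g)=y_v(g)$, so $k\in N_v$. Since $N_v$ is torsion-free, $\gamma=1$. ∎

## Appendix. Minimality in the unimodular case

Nothing above depends on this appendix. It condenses the folding argument of [ABH, §5] and uses the same planar input, so I claim no new idea here. An SFT is *minimal* if every orbit in it is dense.

**Proposition 3** ([ABH]). *A group $G$ with a finite-index subgroup $H\cong F_d\times\mathbb Z$, $d\ge1$, admits a minimal strongly aperiodic SFT. This covers all unimodular GBS groups other than $\mathbb Z$.*

*Proof.* We use the following result of [La] and [LMM, Theorem A], with the axes exchanged. There is a minimal strongly aperiodic SFT $W$ on $\mathbb Z^2$ whose points are determined by their restrictions to a fixed horizontal strip of finite width.

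After a higher-block recoding, $W$ has nearest-neighbour rules and each point is determined by one row. Let $R$ be the space of rows of $W$. The horizontal shift $\sigma$ and the next-row map $\varphi$ define a free minimal action of $\mathbb Z^2$ on $R$ by homeomorphisms.

*An SFT $Y$ on $H$.* If $d=1$, take $Y=W$. Suppose $d\ge2$. A point of $Y$ consists of an orientation of the Cayley tree of $F_d$, with exactly one outgoing edge $v\to\pi v$ at each vertex, and a sequence $y_v$ written on each $\{v\}\times\mathbb Z$. We require that $y_{\pi v}$ placed above $y_v$ obeys the horizontal and vertical rules of $W$. These conditions define an SFT, as in Section 2.

Every vertex lies on a bi-infinite directed path, and the sequences along that path form a point of $W$. Hence $y_v\in R$ and $y_v=\varphi^{h(v)}y_1$, where $h(1)=0$ and $h(\pi v)=h(v)+1$. Conversely, every such orientation and every $y_1\in R$ give a point of $Y$.

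*Aperiodicity.* If $(w,k)$ is a period, then $\sigma^k\varphi^{h(w)}y_1=y_1$. So $k=0$ and $h(w)=0$. As in Step 2, $w$ fixes a vertex of the Cayley tree, so $w=1$.

*Minimality.* Let $\xi(v)$ be the infinite reduced word read along $v,\pi v,\pi^2v,\dots$. A point of $Y$ is determined continuously by the pair $(\xi(1),y_1)$. Its translates correspond to the pairs $(\xi(v),\sigma^k\varphi^{h(v)}y_1)$. Since $R$ is minimal, it suffices to find, for each nonempty reduced word $u$ and each $j\in\mathbb Z$, a vertex $v$ of height $j$ such that $\xi(v)$ begins with $u$.

Take a vertex of height $j+|u|+1$. It has $2d-1\ge2$ incoming edges, and they carry distinct letters. One of these letters does not cancel the last letter of $u$. Let $z$ be the initial vertex of that edge, and put $v=zu^{-1}$. Then $\xi(v)=u\,\xi(z)$ and $h(v)=j$, as required.

*From $H$ to $G$.* Extend the points of $Y$ by a blank symbol outside $H$, and let $\widehat Y$ be the set of all their $G$-translates. Let $K$ be a set of representatives of $G/H$. Then $\widehat Y$ is the SFT defined by three rules:

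- the nonblank set is invariant under right multiplication by the generators of $H$;
- each set $gK$ contains exactly one nonblank point;
- the rules of $Y$ hold at nonblank points.

Every orbit in $\widehat Y$ meets the copy of $Y$ supported on $H$, and a period of a point in that copy must lie in $H$. So $\widehat Y$ is minimal and strongly aperiodic. ∎
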